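\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Calculating black hole shadows in a magnetized plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we calculate analytically the shadow of a black hole surrounded by a cold magnetized plasma. Such a medium is birefringent, so there is an ordinary and an extraordinary shadow. We first prove that both high-frequency branches of the full dispersion relation are convex in the wave number along the field. This leads to an exact formula for the two shadows, with no restriction on density, field strength or flow speed. It holds for a radial field and a radial flow in any spherically symmetric and static space-time, and for a plasma aligned with the principal null directions of the Kerr metric. The extraordinary shadow lies inside the shadow of the non-magnetized plasma, which lies inside the ordinary one. Then we show that, for an accreting plasma around a rotating black hole, alignment is also necessary for separability of the Hamilton-Jacobi equation, and that it contradicts Maxwell's equations. For fields that obey these equations we determine the equatorial section of the shadows for any spin, and the entire shadows to first order in the spin. The Blandford-Znajek monopole is worked out as an example.
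\end{abstract}

\maketitle

\section{Introduction}

The dark spot that a black hole produces in the sky was calculated by Synge \cite{Synge} in 1966 for the Schwarzschild metric and by Bardeen \cite{Bardeen} in 1973 for the Kerr metric. Grenzebach et al. \cite{GPL} extended the latter result to observers at any distance. In 2019 the Event Horizon Telescope Collaboration presented an image of this shadow for the center of M87 \cite{EHT1}. Their polarimetric data indicate that the surrounding plasma carries an ordered magnetic field \cite{EHT8}.

The analytical theory has been reviewed by Perlick and Tsupko \cite{Review}. For a cold \emph{non-magnetized} plasma the shadow is known in the spherically symmetric and static case \cite{PTB}. On the Kerr space-time, the Hamilton-Jacobi equation separates if and only if $(r^2+a^2\cos^2\vartheta)\,\omega_p^2$ is the sum of a function of $r$ and a function of $\vartheta$, and then the shadow is known as well \cite{PT}. Later work has covered other rotating metrics \cite{BPB}, general dispersive media \cite{Tsupko}, light deflection in moving media \cite{BTP} and, most recently, a warm plasma falling into a spherical black hole \cite{BP}. In all these cases the medium is isotropic.

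The magnetized plasma is named as an open problem at the end of \cite{Review}. Its ray equations were derived by Breuer and Ehlers \cite{BE}. Broderick and Blandford \cite{BB} integrated them numerically and found, for their model, a smaller capture cross-section for the extraordinary mode than for the ordinary one. Weak deflection was studied by Turimov et al. \cite{Turimov}. In the shadow calculation of Atamurotov et al. \cite{Atamurotov} the magnetic field acts through an axion coupling and the refractive index remains isotropic. Double shadows and a perturbative Carter-type separation have also been found for the non-dispersive birefringence of nonlinear electrodynamics \cite{dePaula,Guzman}. To our knowledge, neither an exact shadow formula nor a separability condition has been given for the anisotropic dispersion relation of a magnetized plasma.

In this article we provide both. Section \ref{sec:rays} establishes the properties of the dispersion relation that we need. Section \ref{sec:shadow} gives the exact shadows, which contain the formula of \cite{PTB} as the limit of vanishing field. Section \ref{sec:sep} gives the counterpart of the separability theorem of \cite{PT}. Section \ref{sec:rot} treats rotating black holes with non-separable fields.

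We work in geometric optics and assume that the two modes propagate independently, without absorption or mode conversion. The self-gravity of the plasma is neglected. We set $c=1$ and use the signature $(-+++)$.

\section{Light rays in a magnetized plasma: the two modes and their properties}
\label{sec:rays}

\subsection{Dispersion relation}

Let $U$ be the four-velocity of the electron fluid. In its rest frame the background electric field is assumed to vanish, and the magnetic field has strength $\mathcal{B}$ and unit direction $e_B$. The plasma frequency $\omega_p$ and the cyclotron frequency $\omega_c=e\mathcal{B}/m_e$ are taken to be positive. For a wave covector $p$ we write
\begin{equation}
\omega=-U^\mu p_\mu ,\quad k_\parallel=e_B^\mu p_\mu ,\quad
s=-g^{\mu\nu}p_\mu p_\nu=\omega^2-k^2 ,\quad k^2=k_\parallel^2+k_\perp^2 .
\end{equation}
In the rest frame, the amplitudes of the wave fields and of the suitably normalized current satisfy
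\begin{equation}\label{matrix}
\omega\bm{E}=-\bm{k}\times\bm{B}-i\omega_p\bm{j},\qquad
\omega\bm{B}=\bm{k}\times\bm{E},\qquad
\omega\bm{j}=i\omega_p\bm{E}+i\omega_c\,\bm{e}_B\times\bm{j}.
\end{equation}
Thus $\omega$ is an eigenvalue of a Hermitian $9\times9$ matrix that is affine in $\bm{k}$, see e.g. \cite{FuQin}. The characteristic polynomial is $\omega\mathcal{D}$, where
\begin{equation}\label{D}
\mathcal{D}=\omega^2(\omega^2-\omega_p^2)(s-\omega_p^2)^2-\omega_c^2\,s\,T ,\qquad
T=(\omega^2-\omega_p^2)\,s-\omega_p^2k_\perp^2 .
\end{equation}
The equation $\mathcal{D}=0$ is the Appleton-Hartree relation \cite{Stix}. It governs the rays on a curved space-time as well \cite{BE,BB}.

At fixed $\bm{k}$, $\mathcal{D}$ is a monic quartic in $u=\omega^2$. Let $k_\parallel k_\perp\neq0$ and put $\Omega_{\rm u}=(k^2+\omega_p^2)^{1/2}$, which is the frequency in the non-magnetized plasma. The quadratic $T$ is positive at $u=0$ and $u=\Omega_{\rm u}^2$, and negative at $u=\omega_p^2$ and $u=k^2$. So its roots obey $0<u_-<\min(k^2,\omega_p^2)$ and $\max(k^2,\omega_p^2)<u_+<\Omega_{\rm u}^2$. At the points $0,u_-,u_+,\Omega_{\rm u}^2,\infty$ the signs of $\mathcal{D}$ are $+,-,+,-,+$. Hence all four roots are simple. The two largest ones are the \emph{ordinary} mode $\Omega_{\rm o}^2>u_+$ and the \emph{extraordinary} mode $\Omega_{\rm x}^2$. For $k_\parallel=0$ we have
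\[
\mathcal{D}=u\,(s-\omega_p^2)\big[(u-\omega_p^2)(s-\omega_p^2)-\omega_c^2s\big],
\]
and the bracket is negative at $s=\omega_p^2$. Then $\Omega_{\rm o}=\Omega_{\rm u}$, and the two largest roots are again simple.

Therefore $\Omega_{\rm o}$ and $\Omega_{\rm x}$ are analytic for $k_\perp>0$, and
\begin{equation}\label{order}
\max(k,\omega_p)<\Omega_{\rm o}\le\Omega_{\rm u}<\Omega_{\rm x}\le k+\omega_p+\omega_c ,
\end{equation}
where $\Omega_{\rm o}=\Omega_{\rm u}$ only for $k_\parallel=0$. The last inequality is the triangle inequality for the norm of the matrix in (\ref{matrix}). As $\mathcal{D}$ decreases with $\omega_c$ for $u>u_+$, a stronger field raises $\Omega_{\rm x}$ and does not raise $\Omega_{\rm o}$.

With $s=\omega_p^2\mathcal{M}$, the equation $\mathcal{D}=0$ becomes $(1-\mathcal{M})^2+\delta\mathcal{M}(1-\mathcal{M}-n^2)=0$, where $n=k_\parallel/\omega$ and $\delta=\omega_c^2/(\omega^2-\omega_p^2)$. By (\ref{order}) we have $0<\mathcal{M}_{\rm o}\le1<\mathcal{M}_{\rm x}$, so
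\begin{equation}\label{M}
\frac{1}{\mathcal{M}_{\rm o,x}}=1-\frac{\delta}{2}(1-n^2)\pm\sqrt{\delta n^2+\frac{\delta^2}{4}(1-n^2)^2}\, .
\end{equation}
Here and below the upper sign belongs to the ordinary mode. The rays are the solutions of Hamilton's equations with
\begin{equation}\label{H}
H=\tfrac12\big(g^{\mu\nu}p_\mu p_\nu+\omega_p^2\,\mathcal{M}_{\rm o,x}(\omega,k_\parallel)\big)=0 .
\end{equation}
On each branch $k_\perp^2=\omega^2-k_\parallel^2-\omega_p^2\mathcal{M}$ is determined by $\omega$ and $k_\parallel$. Hence $\Omega_{\rm o,x}$ is an injective function of $k_\perp$ and, being unbounded, strictly increasing. For $k_\parallel\neq0$ and large $|p|$, eq. (\ref{M}) gives
\begin{equation}\label{Mexp}
\mathcal{M}_{\rm o,x}=1\mp\frac{\omega_c|k_\parallel|}{\omega^2}
+\frac{\omega_c^2}{2}\Big(\frac{1}{\omega^2}+\frac{k_\parallel^2}{\omega^4}\Big)+O(|p|^{-3}) .
\end{equation}

\subsection{Convexity of the two branches}

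The construction of the shadow rests on the following fact.

\emph{At fixed $k_\perp>0$, both $\Omega_{\rm o}$ and $\Omega_{\rm x}$ are strictly convex functions of $k_\parallel$, with slopes running from $-1$ to $1$.}

It suffices to prove convexity. The rest follows from analyticity and from $\Omega_{\rm o,x}/|k_\parallel|\to1$, see (\ref{order}). The function $\Omega_{\rm x}$ is the largest eigenvalue of (\ref{matrix}). It is thus a maximum of affine functions, and so convex in $\bm{k}$.

For the second eigenvalue $\Omega_{\rm o}$ this argument fails. We choose units with $\omega_p=1$, take $k_\parallel>0$ and put $z=k_\perp^2/(\omega^2-1)$. On the ordinary branch $T>0$, so $z<s<1$, and $\mathcal{D}=0$ reads
\begin{equation}\label{sqrt}
\omega(1-s)=\omega_c\sqrt{s(s-z)}=\frac{\omega_c}{2}\min_{\tau>0}\Big(\tau s+\frac{s-z}{\tau}\Big).
\end{equation}
For each $\omega>(1+k_\perp^2)^{1/2}$ this has exactly one solution $s\in(z,1)$, so $k_\parallel$ is a function of $\omega$. For each $\tau$, (\ref{sqrt}) is a linear inequality for $s$, and for one $\tau$ equality holds. Solving for $s$ and using $k_\parallel^2=\omega^2-k_\perp^2-s$, we find
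\begin{equation}
k_\parallel(\omega)=\min_{\tau>0}\sqrt{\Phi_\tau(\omega)},\qquad \Phi_\tau=\omega^2-N,\qquad N=N_1+N_2 ,
\end{equation}
where, with $\nu=\omega_c(\tau+1/\tau)/2$,
\begin{equation}
N_1=\frac{\omega}{\omega+\nu},\qquad
N_2=k_\perp^2\Big(1+\frac{\omega_c}{2\tau(\omega+\nu)(\omega^2-1)}\Big).
\end{equation}
In particular $0<\Phi_\tau<\omega^2$. The function $N_2$ is positive, decreasing and convex, and $N_1''=-2\nu/(\omega+\nu)^3$ is negative. Therefore
\begin{equation}
\Phi_\tau'^2-2\Phi_\tau\Phi_\tau''=4(N-\omega N')+N'^2+2\Phi_\tau N''
\ge4(N_1-\omega N_1')+2\omega^2N_1''=\frac{4\omega^3}{(\omega+\nu)^3}>0 .
\end{equation}
This says that every $\sqrt{\Phi_\tau}$ is concave. So is their minimum $k_\parallel(\omega)$, which is unbounded and hence increasing. Its inverse $\Omega_{\rm o}$ is then convex and increasing for $k_\parallel\ge0$. Being even in $k_\parallel$, it is convex everywhere.

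\section{Derivation of the shadow for a radially aligned plasma}
\label{sec:shadow}

\subsection{Calculation of the shadow for arbitrary position of the observer}

We treat two classes of metrics together. With $E=-p_t$ and $L=p_\varphi$, both can be written as
\begin{equation}\label{metric}
\rho^2g^{\mu\nu}p_\mu p_\nu=-\mathcal{E}^2+\mathcal{P}^2+K,\qquad K=p_\vartheta^2+W^2 .
\end{equation}
For $ds^2=-A(r)\,dt^2+B(r)\,dr^2+D(r)(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$ we have
\begin{equation}
\rho^2=D,\quad \mathcal{E}=\sqrt{D/A}\;E,\quad \mathcal{P}=\sqrt{D/B}\;p_r,\quad W=L/\sin\vartheta .
\end{equation}
For the Kerr metric, with $\Delta=r^2-2mr+a^2$ and $P=(r^2+a^2)E-aL$,
\begin{equation}
\rho^2=r^2+a^2\cos^2\vartheta,\quad \mathcal{E}=P/\sqrt\Delta,\quad \mathcal{P}=\sqrt\Delta\,p_r,\quad W=L/\sin\vartheta-aE\sin\vartheta .
\end{equation}
We define unit vectors $e_0$ and $e_r$ by $-e_0^\mu p_\mu=\mathcal{E}/\rho$ and $e_r^\mu p_\mu=\mathcal{P}/\rho$. In the Kerr case $e_0\pm e_r$ are the principal null directions. We call the plasma \emph{radially aligned} if
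\begin{equation}\label{aligned}
U=\cosh\chi\,e_0+\sinh\chi\,e_r,\quad
e_B=\pm(\sinh\chi\,e_0+\cosh\chi\,e_r),\quad
\omega_p=\frac{f_p}{\rho},\quad \omega_c=\frac{f_c}{\rho},
\end{equation}
where $\chi$, $f_p$ and $f_c$ are arbitrary smooth functions of $r$. The velocity relative to $e_0$ is $v=\tanh\chi$. The sign of $e_B$ does not enter (\ref{H}), and we choose it to be positive.

For such a plasma
\begin{equation}\label{boost}
\rho\,\omega=\mathcal{E}\cosh\chi-\mathcal{P}\sinh\chi,\qquad
\rho k_\parallel=\mathcal{P}\cosh\chi-\mathcal{E}\sinh\chi,\qquad
\rho^2k_\perp^2=K .
\end{equation}
Thus the arguments of $\mathcal{M}$,
\begin{equation}\label{args}
n=\frac{\mathcal{P}-v\mathcal{E}}{\mathcal{E}-v\mathcal{P}},\qquad
\delta=\frac{(1-v^2)f_c^2}{(\mathcal{E}-v\mathcal{P})^2-(1-v^2)f_p^2},
\end{equation}
do not contain $\vartheta$ or $p_\vartheta$, and
\begin{equation}\label{sepH}
2\rho^2H=K-\mathcal{K}(r,\mathcal{P}),\qquad
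\mathcal{K}=\mathcal{E}^2-\mathcal{P}^2-f_p^2\,\mathcal{M}_{\rm o,x}.
\end{equation}
The Hamilton-Jacobi equation separates, and $K$ is a Carter constant for both modes. We disregard the single direction $K=0$ in the sky. All other rays have $k_\perp>0$ forever, so they stay on the smooth part of their branch.

We place an observer at $(r_{\rm O},\vartheta_{\rm O})$ outside the horizon $r_h$, and let the light sources fill the region $r>r_{\rm O}$. A direction belongs to the shadow if its ray arrives moving outwards and, traced into the past, tends to the horizon.

To decide when this happens, we fix $r$ and $K$. As $\mathcal{D}$ is homogeneous, the branch is the graph $\rho\omega=\Omega(\rho k_\parallel,\sqrt K)$, where $\Omega$ is calculated with $f_p,f_c$ in place of $\omega_p,\omega_c$. This graph is strictly convex with slopes from $-1$ to $1$. The boost (\ref{boost}) preserves both properties. Hence $\mathcal{E}$ is a strictly convex function of $\mathcal{P}$ on the branch, with a unique minimum
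\begin{equation}\label{V}
V(r,K)=\min_{q\in\mathbb{R}}\big(\Omega(q,\sqrt K)\cosh\chi+q\sinh\chi\big).
\end{equation}
The slope $\partial\mathcal{E}/\partial\mathcal{P}$ is the radial group velocity relative to $e_0$. So for given $E$, $L$ and $K$ there are three possibilities at each radius:
\begin{itemize}
\item If $\mathcal{E}(r)>V$, there is exactly one outgoing and one ingoing momentum.
\item If $\mathcal{E}(r)=V$, there is one momentum, and it has $\dot r=0$.
\item If $\mathcal{E}(r)<V$, the radius is forbidden.
\end{itemize}
The function $V$ increases strictly and without bound with $K$. Let $K_*(r)$ be the solution of $V(r,K_*)=\mathcal{E}(r)$, and $K_*=0$ if there is no positive solution. Then $K_*$ is the largest value of $\mathcal{K}(r,\cdot)$ on the branch, and we define
\begin{equation}\label{Kcr}
\boxed{\;K_{\rm cr}^{\rm o,x}(E,L)=\inf_{r_h<r\le r_{\rm O}}\ \max_{\mathcal{P}}\Big(\mathcal{E}^2-\mathcal{P}^2-f_p^2\,\mathcal{M}_{\rm o,x}\Big)\;}
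\end{equation}
with $\mathcal{M}$ given explicitly by (\ref{M}) and (\ref{args}).

If $K<K_{\rm cr}$, then $\dot r$ is positive and bounded away from zero on every compact subinterval of $(r_h,r_{\rm O}]$. The ray comes from the horizon. If $K>K_{\rm cr}$, a forbidden radius separates the ray from the horizon. We have thus found:

\emph{For either mode, the outgoing rays with $K<K_{\rm cr}(E,L)$ belong to the shadow, and those with $K>K_{\rm cr}(E,L)$ do not.}

If the infimum is positive and attained at $r_p<r_{\rm O}$, then $\partial_r\mathcal{K}=\partial_{\mathcal{P}}\mathcal{K}=0$ there. These equations define a spherical light ray, and the boundary rays spiral towards the outermost such $r_p$. The same two conditions were used for a warm plasma in \cite{BP}. Convexity guarantees that the second one has a unique solution on the branch, so that no further turning points exist. Note that $p_r$ need not vanish on the spherical ray.

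For an observer with four-velocity $e_0$ we describe the direction of the wave vector by the celestial coordinates $(\theta,\psi)$ of \cite{GPL}. The boundary of the shadow, parametrized by $L$, is then
\begin{equation}\label{sky}
\sin\psi=\frac{W(\vartheta_{\rm O})}{\sqrt{K_{\rm cr}}},\qquad
\cot\theta=\frac{\mathcal{P}_{\rm O}}{\sqrt{K_{\rm cr}}},
\end{equation}
where $\mathcal{P}_{\rm O}$ is the outgoing root of $\mathcal{K}(r_{\rm O},\mathcal{P})=K_{\rm cr}$. If the plasma is negligible at the observer, the second equation reduces to $\sin\theta=\sqrt{K_{\rm cr}}/\mathcal{E}(r_{\rm O})$. In the spherical case $K_{\rm cr}$ does not depend on $L$. Each shadow is then a disk with
\begin{equation}\label{alpha}
\sin^2\alpha_{\rm sh}=\frac{b_{\rm cr}^2A(r_{\rm O})}{D(r_{\rm O})},\qquad b_{\rm cr}=\frac{\sqrt{K_{\rm cr}}}{E}.
\end{equation}

\subsection{Analytical properties of the two shadows}

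Inserting (\ref{order}) into (\ref{V}) gives
\begin{equation}\label{Vorder}
\sqrt K<V_{\rm o}\le\sqrt{K+f_p^2}<V_{\rm x}\le\sqrt K+(f_p+f_c)\cosh\chi .
\end{equation}
Here $\sqrt K$ is the vacuum potential, and $(K+f_p^2)^{1/2}$ is that of the non-magnetized plasma with the same density. The latter is attained at $q=0$ only if $\chi=0$, so it equals $V_{\rm o}$ exactly where the plasma is at rest. It follows that
\begin{equation}\label{nest}
K_{\rm cr}^{\rm x}\le K_{\rm cr}^{\rm u}\le K_{\rm cr}^{\rm o}\le K_{\rm cr}^{\rm vac}.
\end{equation}
Each inequality is strict if its right-hand side is positive and attained at some radius. For the middle one we need in addition $v\neq0$ at that radius.

If the plasma is negligible at the observer, a direction in the sky determines the same $(L,K)$ in all four cases. Then (\ref{nest}) says that \emph{the extraordinary, the non-magnetized, the ordinary and the vacuum shadow are nested in this order}. By the remark after (\ref{order}), increasing $f_c$ can only shrink the extraordinary shadow and enlarge the ordinary one. This proves, for all aligned plasmas, the ordering of the two modes that was seen numerically in \cite{BB}.

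\subsection*{Example 1: Plasma at rest}

For $\chi=0$ the minimum in (\ref{V}) is at $q=0$, and
\begin{equation}\label{rest}
K_*^{\rm o}=\mathcal{E}^2-f_p^2,\qquad
K_*^{\rm x}=\mathcal{E}^2-\frac{f_p^2(\mathcal{E}^2-f_p^2)}{\mathcal{E}^2-f_p^2-f_c^2}.
\end{equation}
These expressions hold above the cutoffs $\mathcal{E}=f_p$ and $\mathcal{E}=f_c/2+(f_p^2+f_c^2/4)^{1/2}$, respectively. So the ordinary value of $K_{\rm cr}$ is exactly that of \cite{PTB,PT}, however strong the field is. In the spherical case the extraordinary shadow is given by (\ref{alpha}) with
\begin{equation}\label{hx}
b_{\rm cr}^2=\inf_r\frac{D}{A}\Big(1-\frac{A\omega_p^2}{E^2}\,\frac{E^2-A\omega_p^2}{E^2-A\omega_p^2-A\omega_c^2}\Big).
\end{equation}

In the Kerr case with constant $f_p$ and $f_c$, the function $K_*$ increases with $\mathcal{E}$ and has no other dependence on $r$. The minimum is therefore located where it is in vacuum \cite{Review},
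\[
\frac{L}{E}=-\frac{r_p^2(r_p-3m)+a^2(r_p+m)}{a(r_p-m)},\qquad
\mathcal{E}(r_p)=\frac{2Er_p\sqrt{\Delta(r_p)}}{r_p-m}.
\]
For a distant observer, (\ref{rest}) and (\ref{sky}) now give both boundary curves in closed form.

\subsection*{Example 2: Radial inflow onto a Schwarzschild black hole}

In the spherical case, an aligned field satisfies the vacuum Maxwell equations if $\omega_c\propto1/D$. This is the monopole field. The split monopole, which arises in spherical accretion \cite{BKR}, is covered as well if the rays keep their mode when they cross the current sheet. The field exerts no force on a radial flow. For $A=1/B=1-2m/r$ and $D=r^2$, a consistent background is thus given by free fall \cite{Michel},
\begin{equation}\label{freefall}
v=-\sqrt{2m/r},\qquad \omega_p^2\propto r^{-3/2},\qquad \omega_c\propto r^{-2}.
\end{equation}

Eq. (\ref{Kcr}) is exact for all $E$. We evaluate it for large $E$ and any radial flow with $v(3m)\neq0$ and bounded $\omega_p$, $\omega_c$, $U_t$. By (\ref{Vorder}), $\sqrt{K_*}=ErA^{-1/2}(1+O(1/E))$ uniformly in $r$. So the relevant critical point of $\mathcal{K}/E^2$ is a small perturbation of the non-degenerate saddle at $r=3m$, $\mathcal{P}=0$. There $|k_\parallel|=|v|\omega$ and $\omega=E/\sqrt{A(1-v^2)}$. With (\ref{Mexp}) we obtain
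\begin{equation}
b_{\rm o,x}^2=27m^2-\frac{9m^2\omega_p^2}{E^2}\Big(1\mp\frac{\omega_c|v|\sqrt{1-v^2}}{\sqrt3\,E}\Big)+O(E^{-4}),
\end{equation}
where all plasma quantities are taken at $r=3m$. The terms of order $E^{-4}$ are the same for both modes, so
\begin{equation}\label{split}
b_{\rm o}-b_{\rm x}=\frac{m\,\omega_p^2\,\omega_c\,|v|\sqrt{1-v^2}}{E^3}+O(E^{-5}).
\end{equation}
For free fall $|v|\sqrt{1-v^2}=\sqrt2/3$. For a plasma at rest, (\ref{hx}) gives instead the leading term $m\,\omega_p^2\omega_c^2/(2\sqrt3E^4)$. The splitting is therefore sensitive to the infall velocity at the photon sphere, which has no effect at all in a cold non-magnetized plasma.

\section{Separability condition for the Kerr black hole}
\label{sec:sep}

\subsection{Derivation of the condition}

We now ask whether any other plasma allows the same treatment. Let $0<|a|\le m$. We consider a coordinate rectangle in the $(r,\vartheta)$ plane outside the horizon, on which the plasma is smooth, stationary and axisymmetric, with $\omega_p>0$, $\omega_c>0$ and $U^r\neq0$. We call the Hamilton-Jacobi equation separable if near every point it has a complete integral $S=-Et+L\varphi+S_r(r)+S_\vartheta(\vartheta)$ for some open range of the three constants. We will show:

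\emph{The Hamilton-Jacobi equation for either mode is separable if and only if the plasma is radially aligned.}

Sufficiency is eq. (\ref{sepH}). For necessity we write
\[
Z=2\rho^2H=R+K+w\mathcal{M},\qquad R=\Delta p_r^2-P^2/\Delta,\qquad w=\rho^2\omega_p^2 .
\]
We differentiate $Z(r,\vartheta,S_r',S_\vartheta')=0$ with respect to $r$, to $\vartheta$ and to both, and eliminate $S_r''$ and $S_\vartheta''$. This gives the criterion of Levi-Civita \cite{LC},
\begin{equation}\label{LC}
Z_{p_r}Z_{p_\vartheta}Z_{r\vartheta}-Z_{p_r}Z_\vartheta Z_{rp_\vartheta}-Z_rZ_{p_\vartheta}Z_{\vartheta p_r}+Z_rZ_\vartheta Z_{p_rp_\vartheta}=0 ,
\end{equation}
where subscripts denote partial derivatives. At each position, (\ref{LC}) holds on an open part of the branch. By analyticity in $p$ it holds on the entire connected set $k_\perp>0$, so we may go to high frequencies.

We introduce the operators
\[
X_r=R_{p_r}\partial_r-R_r\partial_{p_r},\qquad X_\vartheta=K_{p_\vartheta}\partial_\vartheta-K_\vartheta\partial_{p_\vartheta},
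\]
which raise the degree in $p$ by one. Only $w\mathcal{M}$ contributes to the second derivatives in (\ref{LC}). With (\ref{Mexp}), the term of degree two gives $w_{r\vartheta}=0$, as in \cite{PT}. The left-hand side of (\ref{LC}) is then $X_rX_\vartheta(w\mathcal{M})+O(|p|^{-1})$. The branch lies within a distance $O(|p|^{-1})$ of the light cone. So the terms of degree one and zero give, for lightlike $p$,
\begin{equation}\label{cond}
X_rX_\vartheta\Big(\frac{w\,\omega_ck_\parallel}{\omega^2}\Big)=0,\qquad
X_rX_\vartheta\Big(\frac{w\,\omega_c^2}{\omega^2}+\frac{w\,\omega_c^2k_\parallel^2}{\omega^4}\Big)=0 .
\end{equation}
These identities are rational in $p$ and extend to the complex light cone. We exploit their poles at $\omega=0$.

Let $\Pi$ be the hyperplane $\omega=0$ and $\Gamma$ its intersection with the complex light cone. As $U^r\neq0$, we may use $(E,L,p_\vartheta)$ as coordinates on $\Pi$. On the real part of $\Pi$ the metric is positive definite, so $\Gamma$ is an irreducible quadric. This has two consequences:

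(a) If a product of polynomials vanishes on $\Gamma$, then so does one factor. The linear forms $k_\parallel$ and $p_\vartheta$ do not vanish on $\Gamma$.

(b) A quadratic form that vanishes on $\Gamma$ is a multiple of the metric on $\Pi$. If it also vanishes at a real $p\neq0$ in $\Pi$, it vanishes on all of $\Pi$.

We multiply the first equation (\ref{cond}) by $\omega^4$ and restrict it to $\Gamma$. By (a),
\begin{equation}\label{prod}
(X_r\omega)(X_\vartheta\omega)=0\quad\text{on }\Gamma .
\end{equation}
We now proceed in five steps.

1. \emph{There is no open set of positions at which $X_r\omega$ vanishes on $\Gamma$.} Suppose there is one. Write $\omega=-U^r(p_r-\ell)$, with $\ell$ linear in $(E,L,p_\vartheta)$. On $\Pi$ we have $X_r\omega=U^r\partial_r(\Delta\ell^2-P^2/\Delta)$. This vanishes at a real nonzero solution of $\ell=P=0$, and so identically by (b). Putting $p_\vartheta=0$, we get
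\[
\Delta\ell^2=P^2/\Delta+q_{11}E^2+2q_{12}EL+q_{22}L^2
\]
with $q_{ij}$ independent of $r$. The right-hand side is a square, so its determinant is zero:
\[
\Delta\,(q_{11}q_{22}-q_{12}^2)+q_{22}(r^2+a^2)^2+2a\,q_{12}(r^2+a^2)+a^2q_{11}=0 .
\]
The term linear in $r$ shows that $q_{11}q_{22}=q_{12}^2$. As $a\neq0$, the other terms then give $q_{22}=q_{12}=q_{11}=0$. Hence $\ell=\pm P/\Delta$ at $p_\vartheta=0$. This means that $U-U^\vartheta\partial_\vartheta$ is a principal null vector, which is impossible for timelike $U$.

From now on we work on the dense open set where $X_r\omega$ does not vanish on $\Gamma$ and $\cos\vartheta\neq0$. The conclusions extend by continuity.

2. \emph{The velocity.} For any stationary and axisymmetric vector field $Y$,
\begin{equation}\label{XY}
X_\vartheta(Y^\mu p_\mu)=2p_\vartheta\,(\partial_\vartheta Y^\mu)\,p_\mu-2Y^\vartheta WW_\vartheta .
\end{equation}
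Suppose that this vanishes on $\Gamma$. It vanishes at $p_\vartheta=W=0$, and so on $\Pi$ by (b). Putting $p_\vartheta=0$ gives $Y^\vartheta=0$, because $WW_\vartheta$ is a nonzero form in $(E,L)$. Then $(\partial_\vartheta Y^\mu)p_\mu$ vanishes on $\Pi$, i.e., $\partial_\vartheta Y$ is parallel to $U$.

By (\ref{prod}) and step 1 this applies to $Y=U$. Hence $U=\gamma\xi$ with $\gamma=|U^r|$, where $\xi^\vartheta=0$ and the components of $\xi$ depend only on $r$. We put $x=-\xi^\mu p_\mu$. Then $X_\vartheta x=0$, while $X_rx$ does not vanish on $\Gamma$.

3. \emph{The direction of the field.} Let $\eta=w\omega_ce_B/\gamma^2$ and $y=\eta^\mu p_\mu$. The first equation (\ref{cond}) becomes $X_r(X_\vartheta y/x^2)=0$. Its leading pole shows that $X_\vartheta y$ vanishes on $\Gamma$. By step 2, $\eta^\vartheta=0$ and $\partial_\vartheta\eta=\lambda\xi$ for some function $\lambda$. Now (\ref{XY}) gives $X_\vartheta y=-2\lambda p_\vartheta x$, and the equation reduces to $X_r(\lambda/x)=0$. Its leading pole gives $\lambda=0$. So the components of $\eta$ depend only on $r$.

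4. \emph{Density and field strength.} With $\kappa=w\omega_c^2/\gamma^2$, the second equation (\ref{cond}) becomes
\[
X_r\Big(\frac{\kappa_\vartheta}{x^2}+\Big(\frac1w\Big)_\vartheta\frac{y^2}{x^4}\Big)=0 .
\]
The pole of order five gives $w_\vartheta=0$. Then the pole of order three gives $\kappa_\vartheta=0$.

5. \emph{Alignment.} The two vectors $\eta\pm\sqrt{w\kappa}\,\xi$ are proportional to $e_B\pm U$ and hence lightlike. They have no $\vartheta$ component, and their other components depend only on $r$. For such a vector $Y$, with $\varsigma=\sin^2\vartheta$,
\[
-\Delta(Y^t-a\varsigma Y^\varphi)^2+\varsigma\big((r^2+a^2)Y^\varphi-aY^t\big)^2+\frac{(r^2+a^2-a^2\varsigma)^2}{\Delta}(Y^r)^2=0
\]
holds for an interval of $\varsigma$. The coefficients of $\varsigma^2$ and $\varsigma^0$ give $Y^\varphi=\pm aY^r/\Delta$ and $Y^t=\pm(r^2+a^2)Y^r/\Delta$, so $Y^r\neq0$. If the two signs were different, the coefficient of $\varsigma$ would be $8mra^2(r^2+a^2)(Y^r)^2/\Delta^2\neq0$. Hence $Y$ is a principal null vector, and $U$ and $e_B$ have the form (\ref{aligned}).

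The components of $\rho e_0$, $\rho e_r$ and $\xi$ depend only on $r$. So do, therefore, $\chi$ and $\gamma\rho$. The same is then true of $\rho^2\omega_p^2=w$ and $\rho^2\omega_c^2=(\gamma\rho)^2\kappa/w$. This completes the proof.

\subsection{Comparison with Maxwell's equations}

The field tensor of an aligned plasma on the Kerr space-time is
\begin{equation}
F=\pm\mathcal{B}\sin\vartheta\;d\vartheta\wedge\big((r^2+a^2)\,d\varphi-a\,dt\big).
\end{equation}
The equation $dF=0$ requires $\partial_r\big((r^2+a^2)\mathcal{B}\big)=0$ and $a\,\partial_r\mathcal{B}=0$. For $a\neq0$ this forces $\mathcal{B}=0$. We conclude:

\emph{For $a\neq0$, no cold magnetized plasma with $U^r\neq0$ satisfies both $dF=0$ and the separability condition.}

A flow that is regular at the future horizon has $U^r<0$ near it. So the result applies to every stationary and axisymmetric magnetized plasma that reaches the black hole. The aligned Kerr shadows of Section \ref{sec:shadow} are exact solutions of the ray equations and can serve as tests for numerical codes, but they do not describe a real magnetosphere.

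\section{Shadow of a rotating black hole in a non-separable plasma}
\label{sec:rot}

\subsection{Equatorial section of the shadow for arbitrary spin}

Let the plasma be stationary, axisymmetric and symmetric under reflection in the equatorial plane. We assume that the field crosses this plane orthogonally, as does Wald's field \cite{Wald}. Density, field strength and velocity are otherwise arbitrary. Rays with $\vartheta=\pi/2$ and $p_\vartheta=0$ stay in the plane and have $k_\parallel=0$.

For the ordinary mode this gives $\mathcal{M}_{\rm o}=1$ as long as $\omega>\omega_p$. The rays are then those of the non-magnetized plasma \cite{PerlickBook}. Hence \emph{an equatorial observer finds the equatorial section of the ordinary shadow to be independent of the magnetic field}.

For the extraordinary mode the dispersion relation is
\begin{equation}\label{equat}
g^{\mu\nu}p_\mu p_\nu+\frac{\omega_p^2(\omega^2-\omega_p^2)}{\omega^2-\omega_p^2-\omega_c^2}=0 .
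\end{equation}
At fixed $r$ and $E$, the set of $(p_r,L)$ with $\omega>\Omega_{\rm x}(\bm k)$ is convex. Its projection onto the $L$ axis is an interval $(L_-(r),L_+(r))$, possibly empty or unbounded. The finite end points solve (\ref{equat}) together with its derivative with respect to $p_r$. For $L$ in this interval there is exactly one outgoing and one ingoing momentum. By the argument of Section \ref{sec:shadow}, the dark equatorial rays are, up to the end points, those with
\begin{equation}
\sup_{r_h<r\le r_{\rm O}}L_-(r)<L<\inf_{r_h<r\le r_{\rm O}}L_+(r).
\end{equation}
As $\Omega_{\rm x}>\Omega_{\rm u}$, this range of $L$ is contained in that of the ordinary mode.

\subsection{Calculation of the entire shadow to first order in the spin}

We now consider a plasma that depends smoothly on $a$ and is radially aligned for $a=0$. To first order in $a$, its only change is assumed to consist of azimuthal components $U^\varphi(r)$ and $e_B^\varphi(r)$. No expansion in density or field strength is made. The changes of $\omega$ and $k_\parallel$ are $-U^\varphi L$ and $e_B^\varphi L$, so that
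\begin{equation}\label{slow}
2r^2H=J^2-\mathcal{K}(r,\mathcal{P})+2L\,\sigma(r,\mathcal{P})+O(a^2),\qquad J^2=p_\vartheta^2+\frac{L^2}{\sin^2\vartheta}.
\end{equation}
Here $\mathcal{K}$ is the function (\ref{sepH}) for $a=0$, and
\begin{equation}\label{sigma}
\sigma=\frac{2maE}{r-2m}+\frac{r^2\omega_p^2}{2}\Big(e_B^\varphi\frac{\partial\mathcal{M}}{\partial k_\parallel}-U^\varphi\frac{\partial\mathcal{M}}{\partial\omega}\Big).
\end{equation}
To this order $J^2$ is conserved. This does not contradict Section \ref{sec:sep}, which concerns the exact equation.

Assume that (\ref{Kcr}) is attained for $a=0$ at a single non-degenerate saddle $(r_p,\mathcal{P}_p)$. The critical value of $\mathcal{K}-2L\sigma$ is then $J_{\rm cr}^2=K_{\rm cr}-2L\sigma_p$, with $\sigma_p=\sigma(r_p,\mathcal{P}_p)$. At fixed $r_{\rm O}$ the omitted terms move the boundary by $O(a^2)$. The reason is that the circular rays form a compact normally hyperbolic invariant manifold, at fixed $E$ and modulo time translations, whose unstable manifold depends smoothly on parameters \cite{Fenichel}.

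In Bardeen's impact parameters, $\alpha=-L/(E\sin\vartheta_{\rm O})$ and $\alpha^2+\beta^2=J^2/E^2$. So each shadow is bounded by a displaced circle,
\begin{equation}\label{circle}
(\alpha-\alpha_c)^2+\beta^2=b_{\rm cr}^2+O(a^2),\qquad \alpha_c=\frac{\sigma_p\sin\vartheta_{\rm O}}{E}.
\end{equation}
In vacuum this gives the familiar displacement $2a\sin\vartheta_{\rm O}$.

\subsection*{Example 3: The Blandford-Znajek monopole}

To first order in $a$, the force-free monopole field is \cite{BZ,GJ}
\begin{equation}
F\propto\sin\vartheta\;d\vartheta\wedge\big(d\varphi-\Omega_F(dt-dr/A)\big),\qquad \Omega_F=\frac{a}{8m^2},\qquad A=1-\frac{2m}{r}.
\end{equation}
Both $U$ and $e_B$ lie in the kernel of $F$, which gives $U^\varphi=-e_B^\varphi=\Omega_Fe^{-\chi}/\sqrt A$. With (\ref{sigma}) and (\ref{circle}) this determines both shadows at any frequency for which the saddle is non-degenerate.

We specify to the flow (\ref{freefall}) and to large $E$. At $\mathcal{P}=0$, the leading mode-dependent term of $\mathcal{K}$ is proportional to $r^2\omega_p^2\omega_c|v|\sqrt{A(1-v^2)}\propto A/r^2$. This function is stationary at $r=3m$. So the two radii $r_p$ agree through order $E^{-3}$, and the first term of (\ref{sigma}) does not contribute to the leading difference of the modes.

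At $r=3m$ we have $\omega=3E$, $|v|=\sqrt{2/3}$ and $U^\varphi=3\Omega_F(1+|v|)$. From (\ref{Mexp}) we find $(\partial_\omega+\partial_{k_\parallel})\mathcal{M}=\mp\omega_c(1-2|v|)/\omega^2$ to leading order. Hence
\begin{equation}
\alpha_c^{\rm o}-\alpha_c^{\rm x}\simeq-\frac{(1+\sqrt6)\,a\sin\vartheta_{\rm O}\;\omega_p^2\,\omega_c}{8E^3},\qquad
\frac{\alpha_c^{\rm o}-\alpha_c^{\rm x}}{b_{\rm o}-b_{\rm x}}\simeq-\frac{3(1+\sqrt6)}{8\sqrt2}\,\frac{a}{m}\sin\vartheta_{\rm O},
\end{equation}
where we have used (\ref{split}). In this model, the ratio of the relative displacement of the two shadows to the difference of their radii is independent of density, field strength and frequency.

\section{Concluding remarks}

(i) For a radially aligned cold plasma, both shadows are given exactly by (\ref{Kcr}) and (\ref{sky}), and they are ordered as in (\ref{nest}). Around a spherical black hole this includes a background that satisfies Maxwell's equations and the equations of motion.

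(ii) On the Kerr space-time, alignment is necessary and sufficient for separability wherever $U^r\neq0$, and it is incompatible with $dF=0$. As in \cite{PT}, separability refers to Boyer-Lindquist coordinates. We have not excluded other constants of motion, and we have not classified flows with $U^r=0$.

(iii) For rotating black holes with Maxwell fields, we have obtained the equatorial section of the shadows at any spin and their entire boundary at small spin, under the assumptions of Section \ref{sec:rot}. The entire boundary at large spin remains open.

(iv) The separation (\ref{sepH}) uses only that the plasma term is homogeneous of degree two in $(\omega,k_\parallel,\omega_p,\omega_c)$. It therefore also gives a Carter constant for the warm non-magnetized plasma of \cite{BP} on the Kerr space-time, if $U$ and $\omega_p$ have the form (\ref{aligned}) and the temperature depends only on $r$.

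(v) At high frequencies the splitting (\ref{split}) is smaller than the usual plasma correction by a factor of order $\omega_c/E$. It matters mainly at low radio frequencies, where a comparison with observations would also have to include absorption and mode coupling.

\end{document}
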